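# The memory needed to store unitary operators in quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a quantum state must be if a unitary operator is to be retrieved from it exactly, with a heralded failure probability $\epsilon$. For operators with a fixed self-inverse generator, the maximum mean success probability with a $D$-dimensional state is $1-1/D$. This extends the single-qubit value $1/2$ to every $D$ and proves a conjecture of Vidal, Masanes, and Cirac. For an arbitrary set of $d$-dimensional operators, the minimum number of qubits is the logarithm of the $\epsilon$-packing number of the set, to within an absolute constant times $d^2$. In particular, storing all unitary operators takes $(d^2-1)[\log_2(1/\epsilon)+O(1)]$ qubits, uniformly in $d$ and $\epsilon$, which proves a conjecture of Sedlák, Bisio, and Ziman. The previous lower bounds had half this leading term at fixed $d$, and were of order $d$ instead of $d^2$ at fixed $\epsilon$.

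---

A fixed quantum circuit can read the operation it is to perform from a second quantum register. Nielsen and Chuang [1] showed that distinct operations need orthogonal program states if they are to be performed with certainty. A finite register can therefore hold a continuum of operations exactly only if retrieval sometimes fails. Vidal *et al.* [2] stored a qubit rotation in one qubit with success probability $1/2$. Kim *et al.* [3] did the same for every operator with a self-inverse generator, proved that one qubit cannot do better, and built general operators as sequences of these. This leaves the question of what can be done with a larger register, and with a larger set of operators.

The previous works give schemes whose optimality has been conjectured. With $N$ qubits a rotation can be retrieved with probability $1-2^{-N}$, and Ref. [2] conjectured that no encoding does better. Sedlák *et al.* [4] stored every $d$-dimensional operator in a register of dimension proportional to $\epsilon^{-(d^2-1)}$, and conjectured a lower bound with the same scaling. The optimality proofs of Refs. [4,5] fix the number of uses of an unknown gate, and do not cover all programs of a given size. The best lower bounds on the size that we know of have half the conjectured exponents. They give about $\frac12\log(1/\epsilon)$ qubits per parameter, for rotations [6], for all operators [7], and for smooth families [8]. At fixed $\epsilon$ the known bound is of order $d$ qubits [9], against a cost of order $d^2$. The factor $\frac12$ cannot be removed by the arguments of Refs. [7,8], because they also apply to approximate retrieval, where it is correct. In this work, we prove both conjectures and find the cost of storing an arbitrary set of operators.

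A scheme for a set $\mathcal U$ of unitary operators on $\mathbb C^d$, $d\ge2$, assigns to each $U\in\mathcal U$ a program state of dimension $D$. Any classical label is counted in $D$. A fixed circuit, which may use ancillas and measurements, acts on the program and an arbitrary data state $|v\rangle$ and announces success or failure. On success its output must be exactly $U|v\rangle$. The program may be mixed and may depend on $U$ in any way. There is no loss in assuming (see Appendix) that it is a pure state $|\psi_U\rangle$ and that success is described by one operator $K$ with $K^\dagger K\le\mathbb 1$,

$$
K\big(|\psi_U\rangle\otimes|v\rangle\big)=|\phi_U\rangle\otimes U|v\rangle,\qquad \langle\phi_U|\phi_U\rangle=1-\epsilon(U). \tag{1}
$$

We write $D(\mathcal U,\epsilon)$ for the least $D$ that allows $\epsilon(U)\le\epsilon$ on all of $\mathcal U$, where $0<\epsilon<1$. Throughout, $k=d^2-1$ and $\log=\log_2$.

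Consider first $U_B(\theta)=\exp[-i(\theta/2)B]$, with a known Hermitian generator satisfying $B^2=\mathbb 1$ and $B\neq\pm\mathbb 1$. The known schemes [2,5] amount to storing the angle in

$$
|\psi_\theta\rangle=\frac1{\sqrt D}\sum_{l=0}^{D-1}e^{il\theta}|l\rangle . \tag{2}
$$

The circuit lowers $l$ by one, modulo $D$, on the eigenspace $B=-1$ of the data, and then measures $l$. Every outcome except $D-1$ applies $U_B(\theta)$ up to a phase, so the failure probability is $1/D$. Our first result is that every scheme satisfies (see Appendix)

$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac1{\epsilon(\theta)}\le D,
\qquad\text{and hence}\qquad
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\epsilon(\theta)\ge\frac1D . \tag{3}
$$

The maximum success probability is therefore exactly $1-1/D$, both on average and in the worst case. The case $D=2$ is the optimality result of Ref. [3], and the case $D=2^N$ is the conjecture of Ref. [2].

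For a general set, we measure distance by $\min_\theta\|U-e^{i\theta}V\|$, with the operator norm. Let $M(\mathcal U,\delta)$ be the largest number of elements of $\mathcal U$ whose pairwise distances exceed $\delta$, and fix such a collection $\{U_c\}$. By maximality, every $U\in\mathcal U$ can be written, up to a phase, as $U_c+\delta X$ with $\|X\|\le1$. If $X=W|X|$ with $W$ unitary, then $V_{1,2}=W(|X|\pm i\sqrt{\mathbb 1-|X|^2})$ are unitary and

$$
U=U_c+\frac{\delta}{2}(V_1+V_2). \tag{4}
$$

We store the label $c$ classically and put the coefficients of this sum in amplitudes, as in Ref. [3] and in the method of linear combinations of unitaries [10].

To store $V_1$ and $V_2$ we use the following result of Ref. [4]. For every $N\ge1$ there is a scheme for all unitary operators with dimension $\binom{N+k}{k}$ and success probability $N/(N+k)$. Taking $N=k$ gives a dimension $D_0\le4^k$ and a contraction $K_0$ with
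$K_0|\psi_i\rangle|v\rangle=2^{-1/2}|\chi_i\rangle V_i|v\rangle$, where $|\chi_i\rangle$ is normalized. Since $K_0$ has rank at most $D_0d$, its residual states span at most $D_0$ dimensions, and we may regard them as states of the same register. With $s=\delta/\sqrt2$, the program for $U$ is

$$
|c\rangle\otimes\frac{|0\rangle|\chi_1\rangle|\chi_2\rangle+\sqrt s\,|1\rangle|\psi_1\rangle|\chi_2\rangle+\sqrt s\,|2\rangle|\chi_1\rangle|\psi_2\rangle}{\sqrt{1+2s}} . \tag{5}
$$

In branch $0$ the circuit applies $U_c$ to the data. In branch $i=1,2$ it applies $K_0$ to the $i$-th register and the data. It then projects the branch label onto $(|0\rangle+\sqrt s|1\rangle+\sqrt s|2\rangle)/\sqrt{1+2s}$. By Eq. (4) the result is $|\chi_1\rangle|\chi_2\rangle U|v\rangle/(1+2s)$. The success probability is $(1+\sqrt2\delta)^{-2}\ge1-3\delta$, and the dimension is at most $3\cdot16^kM(\mathcal U,\delta)$.

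Our second result is that no scheme does essentially better. Suppose a scheme stores $M$ operators whose pairwise distances exceed $\delta>0$, with mean failure probability $\bar\epsilon$ over these operators. Then (see Appendix)

$$
D\ge0.9\,M\exp\!\left(-\frac{1536\,d^2\,\bar\epsilon}{\delta}\right). \tag{6}
$$

We take $\delta=2000\epsilon$ here and $\delta=\epsilon/3$ in the construction. For every set $\mathcal U$ this gives

$$
e^{-d^2}M(\mathcal U,2000\epsilon)\le D(\mathcal U,\epsilon)\le16^{d^2}M(\mathcal U,\epsilon/3). \tag{7}
$$

Comparing volumes of balls in the $2d^2$ real dimensions of matrix space gives $M(\mathcal U,\delta)\le(1+2a)^{2d^2}M(\mathcal U,a\delta)$ for $a\ge1$. Hence $\log D(\mathcal U,\epsilon)=\log M(\mathcal U,\epsilon)+O(d^2)$ with an absolute constant. Exact retrieval with failure probability $\epsilon$ thus takes as much memory, to this accuracy, as a classical description of the operator with precision $\epsilon$.

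As an example, let the operators, taken up to phase, form a compact smooth manifold of dimension $\nu$. Its packing number is of order $\epsilon^{-\nu}$, so the cost is $\nu\log(1/\epsilon)+O(1)$ qubits, with a constant depending on the family. The products of the $n$-qubit coupling operators of Ref. [3] form such a family, with $\nu=2^n-1$.

For the set $\mathrm U(d)$ of all operators the constants can be made explicit. For every $d\ge2$ and $0<\epsilon<1$,

$$
(d^2-1)\Big[\log\frac1\epsilon-14\Big]\le\log D(\mathrm U(d),\epsilon)\le(d^2-1)\Big[\log\frac1\epsilon+2\Big]. \tag{8}
$$

The upper bound is the scheme of Ref. [4] with $N=\lceil k(1-\epsilon)/\epsilon\rceil$, since $\binom{N+k}{k}\le[e(1/\epsilon+1/k)]^k\le(4/\epsilon)^k$. The lower bound proves the conjecture of Ref. [4], with no assumption of covariance. It holds even if only the Haar average of the failure probability is at most $\epsilon$ (see Appendix).

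For large $\epsilon$ there is a complementary bound, also proved in the Appendix. If the Haar average $p$ of the success probability is at least $1/d^2$, then

$$
\ln D\ge d^2p-1-\ln(d^2p). \tag{9}
$$

The right side is at least $d^2/14$ when $p\ge1/2$. Together, Eqs. (8) and (9) show that the cost is $\Theta(d^2\log(1/\epsilon))$ qubits for all $d\ge2$ and $\epsilon\le1/2$, with absolute constants. In particular, storing an arbitrary $n$-qubit operator with success probability $1/2$ takes $\Theta(4^n)$ qubits.

A shorter form of the argument applies to circuits that never fail but are only approximate, with error at most $\eta$ in half the diamond norm. For the same $M$ operators, Eq. (6) is replaced by

$$
D\ge0.9\,M\exp\!\left(-\frac{256\,d^2\eta}{\delta^2}\right). \tag{10}
$$

For a smooth family, the choice $\delta=\sqrt\eta$ gives $\log D\ge\frac\nu2\log(1/\eta)-O(1)$. This removes the $\log\log(1/\eta)$ gap between the bounds of Ref. [8]. For the families treated there, exact retrieval therefore needs twice the memory of approximate retrieval at $\eta=\epsilon$, up to an additive constant. For all operators Eq. (10) gives $\log D\ge\frac k2[\log(1/\eta)-14]$, which raises the bound of Ref. [9] at small fixed error from order $d$ to order $d^2$.

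Equation (3) also settles the cost of the interactive transfer described in Ref. [3]. There Alice sends one qubit at a time until Bob reports that he has performed $U_B(\theta)$, and two qubits are used on average. Consider any protocol of this kind, in which Bob reports only success or failure and the two share no prior entanglement. Alice can prepare her first $m$ qubits in advance, so they form a program of dimension $2^m$. For a uniformly random angle, more than $m$ rounds are then needed with probability at least $2^{-m}$. The mean number of qubits is at least $\sum_{m\ge0}2^{-m}=2$, so that protocol is optimal.

In conclusion, a $D$-dimensional state stores an operator with a self-inverse generator with maximum success probability $1-1/D$, and the memory needed for any set of operators is fixed by its packing number to within $O(d^2)$ qubits. For the set of all operators, the scheme of Ref. [4] is optimal to within a bounded number of qubits per parameter. We have not optimized the constants in Eqs. (6)–(8) and (10), and we leave open whether its dimension $\binom{N+k}{k}$ is exactly minimal.

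## Appendix

We first justify Eq. (1). The successful part of any circuit has Kraus operators $K_a:\mathbb C^D\otimes\mathbb C^d\to\mathbb C^d$ with $\sum_aK_a^\dagger K_a\le\mathbb 1$. Let $|\psi\rangle$ be an eigenvector, with nonzero eigenvalue, of the program for $U$. Exactness requires $K_a|\psi\rangle|v\rangle\propto U|v\rangle$ for every $|v\rangle$. A linear map for which every vector is an eigenvector is a scalar, so $K_a|\psi\rangle|v\rangle=c_aU|v\rangle$ with $c_a$ independent of $|v\rangle$. This is Eq. (1), with $K=\sum_a|a\rangle\otimes K_a$ and $|\phi\rangle=\sum_ac_a|a\rangle$. The best eigenvector succeeds at least as often as the mixture. For a given $K$ we may take the best pure program for each $U$. By compactness $\epsilon(U)$ is then lower semicontinuous, so its averages are defined.

To prove Eq. (3), take $n$ angles $\theta_j=\theta_0+2\pi j/n$, $j=0,\dots,n-1$, with programs $|\psi_j\rangle$ and failure probabilities $\epsilon_j$. Put

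$$
\Psi=\frac1{\sqrt n}\sum_j|\psi_j\rangle\langle j|,\qquad G=\Psi^\dagger\Psi,\qquad Z=\sum_je^{i\theta_j}|j\rangle\langle j| .
$$

The matrix $G$ has rank at most $D$ and diagonal entries $1/n$. Choose unit vectors with $B|v_\pm\rangle=\pm|v_\pm\rangle$, and define the contractions $K_\pm=(\mathbb 1\otimes\langle v_\pm|)K(\mathbb 1\otimes|v_\pm\rangle)$. Equation (1) gives $K_\pm|\psi_j\rangle=e^{\mp i\theta_j/2}|\phi_j\rangle$, so $K_-\Psi=K_+\Psi Z$.

The matrix $\Gamma=\Psi^\dagger K_+^\dagger K_+\Psi$ therefore satisfies both $\Gamma\le G$ and $Z^\dagger\Gamma Z\le G$. Thus $\Delta=G-\Gamma$ is positive, has diagonal entries $\epsilon_j/n$, and satisfies $G\le\Delta+ZGZ^\dagger$. Iterating this $m$ times and adding further positive terms, we get

$$
G\le\sum_{l=0}^{n-1}Z^l\Delta Z^{-l}+Z^mGZ^{-m},\qquad 0\le m<n. \tag{A1}
$$

For any matrix $X$, the average of $Z^lXZ^{-l}$ over $0\le l<n$ is the diagonal part of $X$. Averaging Eq. (A1) over $m$ therefore gives $G\le\Lambda$, where $\Lambda=\mathrm{diag}(\epsilon_j+1/n)$. The matrix $\Lambda^{-1/2}G\Lambda^{-1/2}$ has at most $D$ nonzero eigenvalues, each at most one. Taking its trace,

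$$
\frac1n\sum_j\frac1{\epsilon_j+1/n}\le D. \tag{A2}
$$

We average over $\theta_0$ and let $n\to\infty$. Monotone convergence gives the first part of Eq. (3), and Jensen's inequality gives the second.

The proof of Eq. (6) has two steps. We show that if the operator is already known to within $r$, a measurement of its program estimates it with infidelity of order $r\epsilon$. We then add up the information that such measurements give at all scales $r$. The first step is related to the recycling of programs in Ref. [7], where each reuse costs an error of order $\sqrt\epsilon$. Here exactness reduces the cost to order $\epsilon$ at the level of Gram matrices. Refining an estimate through powers of the operator is familiar from Ref. [11]. The second step borrows from stochastic localization [12] the idea of revealing a variable through Gaussian noise of decreasing size.

Let the operators $U_1,\dots,U_M$ have prior probabilities $q_x$, and let $\epsilon_q=\sum_xq_x\epsilon(U_x)$. We now define

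$$
\Psi=\sum_x\sqrt{q_x}\,|\psi_x\rangle\langle x|,\qquad
\Phi=\sum_x\sqrt{q_x}\,|\phi_x\rangle\langle x|,\qquad
\mathbf U=\sum_x|x\rangle\langle x|\otimes U_x,
$$

and put $G=\Psi^\dagger\Psi$, $\Gamma=\Phi^\dagger\Phi$, and $A=\sqrt G$. Then $\operatorname{tr}G=1$ and $\operatorname{tr}\Gamma=1-\epsilon_q$. If $\Psi=TA$ is the polar decomposition, the operators $T|y\rangle\langle y|T^\dagger$ form the square-root measurement [13] on the range of $\Psi$. The joint probability of the label $x$ and the outcome $y$ is $|A_{xy}|^2$. We write $F_{xy}=|\operatorname{tr}U_x^\dagger U_y|^2/d^2$, and use $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

Equation (1) reads $K(\Psi\otimes\mathbb 1)\mathbf U^\dagger=\Phi\otimes\mathbb 1$. Since $K$ is a contraction,

$$
\mathbf U(G\otimes\mathbb 1)\mathbf U^\dagger\ge\Gamma\otimes\mathbb 1. \tag{A3}
$$

Take two data spaces, let $\mathbf U_1$ and $\mathbf U_2$ denote $\mathbf U$ acting on the first and the second, and leave identity factors implicit. Both operators $\mathbf U_iG\mathbf U_i^\dagger-\Gamma$ are positive with trace $d^2\epsilon_q$. Their difference thus has trace norm at most $2d^2\epsilon_q$. Equivalently, $\|\mathbf ZG\mathbf Z^\dagger-G\|_1\le2d^2\epsilon_q$, where

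$$
\mathbf Z=\mathbf U_2^\dagger\mathbf U_1=\sum_x|x\rangle\langle x|\otimes Z_x,\qquad Z_x=U_x\otimes U_x^\dagger .
$$

The triangle inequality gives $\|\mathbf Z^mG\mathbf Z^{-m}-G\|_1\le2md^2\epsilon_q$ for every $m\ge1$. The Powers–Størmer inequality [14] states that $\|\sqrt P-\sqrt Q\|_2^2\le\|P-Q\|_1$ for positive $P$ and $Q$. It yields

$$
\mathbb E\,\|Z_x^m-Z_y^m\|_2^2=\|\mathbf Z^mA-A\mathbf Z^m\|_2^2\le2md^2\epsilon_q. \tag{A4}
$$

Since $\|Z_x-Z_y\|_2^2=2d^2(1-F_{xy})$, the case $m=1$ is

$$
\mathbb E(1-F_{xy})\le\epsilon_q. \tag{A5}
$$

Now suppose there are a matrix $Y$ and a number $r>0$ such that $\min_\theta\|e^{i\theta}U_x-Y\|\le r$ whenever $q_x>0$. We claim that

$$
\mathbb E(1-F_{xy})\le4r\epsilon_q. \tag{A6}
$$

For $r\ge1/4$ this follows from Eq. (A5), so let $r<1/4$. We may absorb the phases into the $|\phi_x\rangle$ and follow the circuit by a fixed unitary operator, without changing $A$, $F_{xy}$, or $\epsilon_q$. By the polar decomposition of $Y$ we may thus assume that $Y\ge0$ and $\|U_x-Y\|\le r$.

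Taking the expectation of $U_x-Y$ in an eigenvector of $U_x$ shows that each eigenvalue of $U_x$ lies within $r$ of the nonnegative real axis. Its phase is therefore at most $\alpha=\arcsin r$ in magnitude, and the eigenphases of $Z_x$ are at most $2\alpha$ in magnitude. Choose $m=\lfloor\pi/(4\alpha)\rfloor\ge1$, so that $\tau=2m\alpha$ lies in $[\pi/4,\pi/2]$. If $Z_x$ and $Z_y$ have orthonormal eigenvectors $|e_a\rangle$ and $|f_b\rangle$, with eigenphases $s_a$ and $t_b$, then

$$
\|Z_x^m-Z_y^m\|_2^2=4\sum_{a,b}|\langle e_a|f_b\rangle|^2\sin^2\frac{m(s_a-t_b)}2
\ge\Big(\frac{m\sin\tau}{\tau}\Big)^2\|Z_x-Z_y\|_2^2 .
$$

Here we used $\sin mu\ge(\sin\tau/\tau)\,mu\ge(m\sin\tau/\tau)\sin u$ for $0\le u\le2\alpha$. Equation (A4) now gives $\mathbb E(1-F_{xy})\le2\alpha\epsilon_q\tau/\sin^2\tau$. On $[\pi/4,\pi/2]$ we have $\sin^2\tau\ge2\tau/\pi$ by concavity, so the bound is at most $\pi\alpha\epsilon_q$. Since $\arcsin r\le1.02\,r$ for $r<1/4$, Eq. (A6) follows.

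For the second step, let $x$ be uniform over the $M$ operators in Eq. (6). Put

$$
\sigma_j=2^j\delta/8,\qquad r_j=(4+j)\sigma_j,
$$

and choose $J\ge0$ with $r_{J+1}\ge1/4$. Let $\gamma_j$ be the Gaussian distribution on complex $d\times d$ matrices with density proportional to $\exp(-d\|N\|_2^2/\sigma_j^2)$. Let $w_j$ be the probability under $\gamma_j$ that $\|N\|\le r_j$.

Two standard facts [15] bound $w_j$. A real $d\times d$ matrix of independent standard normal entries has mean operator norm at most $2\sqrt d$. An $L$-Lipschitz function of independent standard normal variables exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$. In our case $\|N\|$ has mean at most $2\sqrt2\,\sigma_j$, and $L=\sigma_j/\sqrt{2d}$. Since $d\ge2$,

$$
1-w_j\le e^{-2(4+j-2\sqrt2)^2},\qquad\text{so that}\qquad\sum_{j\ge0}\ln\frac1{w_j}<0.1. \tag{A7}
$$

For $j=0,\dots,J$, draw $N_j$ from $\gamma_j$ conditioned on $\|N_j\|\le r_j$, and draw a uniform phase $\theta_j$. These variables are independent of each other and of $x$. Define

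$$
Y_j=e^{i\theta_j}(U_x+N_j),\qquad Y_{>j}=(Y_{j+1},\dots,Y_J).
$$

Because $2r_0=\delta$, the matrix $Y_0$ determines $x$. With information measured in nats, the chain rule gives

$$
\ln M=\sum_{j=0}^JI(Y_j;x\,|\,Y_{>j}). \tag{A8}
$$

For each $j$ separately, let $y_j$ be the outcome of the square-root measurement designed for the posterior distribution of $x$ given $Y_{>j}$. These measurements are alternatives, and are never performed in succession. Each term of Eq. (A8) satisfies

$$
I(Y_j;x\,|\,Y_{>j})\le I(Y_j;y_j\,|\,Y_{>j})+I(Y_j;x\,|\,y_j,Y_{>j}). \tag{A9}
$$

Let $S_j$ be the expected von Neumann entropy of the program conditioned on $Y_j,\dots,Y_J$, and let $S_{J+1}$ be its unconditioned entropy. Holevo's bound [16] shows that the first term on the right of Eq. (A9) is at most $S_{j+1}-S_j$. These terms sum to at most $S_{J+1}\le\ln D$.

For the second term, note that $Y_j$ is independent of $(y_j,Y_{>j})$ once $x$ is given. The term is therefore at most the mean relative entropy of the law of $Y_j$ given $x$ with respect to any reference law that depends only on $y=y_j$. As reference we take the law of $e^{i\theta}(U_y+N)$, with $\theta$ uniform and $N$ drawn from the unconditioned $\gamma_j$.

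This law does not depend on the phase of $U_y$. For each pair $x,y$ we may thus choose that phase so that

$$
\|U_x-U_y\|_2^2=2d\big(1-\sqrt{F_{xy}}\big)\le2d(1-F_{xy}).
$$

Applying a random phase cannot increase relative entropy, so it suffices to compare $U_x+N_j$ with $U_y+N$. Since $N_j$ has mean zero, their relative entropy is

$$
\ln\frac1{w_j}+\frac d{\sigma_j^2}\,\mathbb E\big[\|N_j+U_x-U_y\|_2^2-\|N_j\|_2^2\big]
=\ln\frac1{w_j}+\frac d{\sigma_j^2}\|U_x-U_y\|_2^2 .
$$

It follows that

$$
I(Y_j;x\,|\,y_j,Y_{>j})\le\ln\frac1{w_j}+\frac{2d^2}{\sigma_j^2}\,\mathbb E(1-F_{xy_j}). \tag{A10}
$$

For $j<J$ the posterior satisfies the hypothesis of Eq. (A6) with $Y=Y_{j+1}$ and $r=r_{j+1}$. The mean of $\epsilon_q$ over posteriors is $\bar\epsilon$, so $\mathbb E(1-F_{xy_j})\le4r_{j+1}\bar\epsilon$. For $j=J$ the same bound follows from Eq. (A5). Combining Eqs. (A7)–(A10),

$$
\ln M\le\ln D+0.1+\frac{128\,d^2\bar\epsilon}{\delta}\sum_{j\ge0}\frac{5+j}{2^j}
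=\ln D+0.1+\frac{1536\,d^2\bar\epsilon}{\delta}.
$$

Since $e^{-0.1}>0.9$, this proves Eq. (6).

For the lower bound in Eq. (8) we need the estimate

$$
M(\mathrm U(d),\delta)\ge(2\delta)^{-k}, \tag{A11}
$$

which is trivial unless $\delta<1/2$. If $U$ is within distance $\delta$ of the identity, its eigenvalues $z_a$ are within $2\delta$ of one another. By Weyl's integration formula, the eigenvalues of a Haar operator have density $(d!)^{-1}\prod_{a<b}|z_a-z_b|^2$ with respect to independent uniform phases. On this event the density is at most $(2\delta)^{d(d-1)}$. Given $z_1$, each other eigenvalue is confined to a fraction $(2/\pi)\arcsin\delta\le\delta$ of the circle. A ball of radius $\delta$ thus has Haar measure at most $(2\delta)^k$. The balls around a maximal separated set cover the group, which proves Eq. (A11).

Multiplying this set by a Haar-random operator preserves its distances. Some translate therefore has $\bar\epsilon$ no greater than the Haar average of $\epsilon(U)$, which we assume to be at most $\epsilon$. We use Eq. (6) with $\delta=2048\epsilon$ and note that $3d^2/4\le k$. This gives

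$$
\log D\ge k\Big[\log\frac1\epsilon-12-\log e\Big]+\log0.9\ge k\Big[\log\frac1\epsilon-14\Big].
$$

To prove Eq. (9), draw $U_1,\dots,U_M$ independently from the Haar measure and take the uniform prior. Both marginals of $|A_{xy}|^2$ are then uniform. For $0\le\lambda<1$, Holevo's bound, the variational formula for relative entropy, and Eq. (A5) give

$$
\ln D\ge I(x;y)\ge\lambda d^2(1-\bar\epsilon)-\ln\Big[\frac1{M^2}\sum_{x,y}e^{\lambda|\operatorname{tr}U_x^\dagger U_y|^2}\Big].
$$

The Haar average of $|\operatorname{tr}U|^{2m}$ is the dimension of the commutant of the representation $U^{\otimes m}$, which is at most $m!$ by Schur–Weyl duality. Each term with $x\neq y$ thus has mean at most $1/(1-\lambda)$, and the terms with $x=y$ contribute $e^{\lambda d^2}/M$ to the bracket. We average over the operators, use Jensen's inequality, and let $M\to\infty$. The result is $\ln D\ge\lambda d^2p+\ln(1-\lambda)$, and $\lambda=1-1/(d^2p)$ gives Eq. (9).

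Finally, consider an approximate circuit, for which $K$ is an isometry. Its entanglement fidelity with $U_x$ is at least $1-\eta$. This fidelity is linear in the program, so some pure program $|\psi_x\rangle$ also reaches $1-\eta$. Define $|\phi_x\rangle$ to have components $d^{-1}\operatorname{tr}[U_x^\dagger K_a(|\psi_x\rangle\otimes\mathbb 1)]$, so that $\langle\phi_x|\phi_x\rangle$ is the fidelity. With the uniform prior, the operators $X=K(\Psi\otimes\mathbb 1)\mathbf U^\dagger$ and $X'=\Phi\otimes\mathbb 1$ satisfy $\|X-X'\|_2^2=d(1-\operatorname{tr}\Gamma)\le d\eta$.

The Araki–Yamagami inequality [17] states that $\big\||X|-|X'|\big\|_2^2\le2\|X-X'\|_2^2$. Here $|X|=\mathbf U(A\otimes\mathbb 1)\mathbf U^\dagger$ and $|X'|=\sqrt\Gamma\otimes\mathbb 1$, so

$$
2d\eta\ge\sum_{x,y}\big\|A_{xy}U_xU_y^\dagger-(\sqrt\Gamma)_{xy}\mathbb 1\big\|_2^2\ge d\,\mathbb E(1-F_{xy}),
$$

where the last step keeps only the traceless part of each block. We use Eqs. (A8)–(A10) with the single variable $Y_0$ and with $\mathbb E(1-F_{xy})\le2\eta$. They give $\ln M\le\ln D+0.1+256\,d^2\eta/\delta^2$, which proves Eq. (10). Taking $\delta=32\sqrt\eta$ and using Eq. (A11) gives $\log D\ge\frac k2[\log(1/\eta)-14]$ for the set of all operators.

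---

[1] M. A. Nielsen and I. L. Chuang, Phys. Rev. Lett. **79**, 321 (1997).

[2] G. Vidal, L. Masanes, and J. I. Cirac, Phys. Rev. Lett. **88**, 047905 (2002); quant-ph/0102037.

[3] J. Kim, Y. Cheong, J.-S. Lee, and S. Lee, Phys. Rev. A **65**, 012302 (2001).

[4] M. Sedlák, A. Bisio, and M. Ziman, Phys. Rev. Lett. **122**, 170502 (2019); arXiv:1809.04552.

[5] M. Sedlák and M. Ziman, Phys. Rev. A **102**, 032618 (2020); arXiv:2008.09555.

[6] G. Vidal and J. I. Cirac, quant-ph/0012067.

[7] Y. Yang, R. Renner, and G. Chiribella, Phys. Rev. Lett. **125**, 210501 (2020); arXiv:2007.10363.

[8] Y. Hashimoto, S. Yoshida, and M. Murao, arXiv:2611.02441.

[9] A. M. Kubicki, C. Palazuelos, and D. Pérez-García, Phys. Rev. Lett. **122**, 080505 (2019); arXiv:1805.00756.

[10] A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012).

[11] J. Haah, R. Kothari, R. O'Donnell, and E. Tang, in *Proceedings of FOCS 2023*; arXiv:2302.14066.

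[12] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).

[13] P. Hausladen and W. K. Wootters, J. Mod. Opt. **41**, 2385 (1994).

[14] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).

[15] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (North-Holland, Amsterdam, 2001), p. 317.

[16] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[17] H. Araki and S. Yamagami, Commun. Math. Phys. **81**, 89 (1981).
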